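\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}

\begin{document}

\title[Cohomologically trivial automorphisms when $\chi(S)=0$]{On cohomologically trivial automorphisms of properly elliptic surfaces with $\chi(S)=0$: a short proof and the sharp bound}
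\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer calculations, of the theorem of Catanese, Frapporti, Glei\ss ner, Liu and Sch\"utt on the group $\Aut_\ZZ(S)$ of cohomologically trivial automorphisms of a minimal projective surface with $\kappa(S)=1$ and $\chi(\sO_S)=0$.

When $\Aut_\ZZ(S)$ is finite, the proof shows that it is cyclic of order at most $3$. Hence the group $(\ZZ/2)^2$, whose occurrence was left open, does not occur.

When $\Aut_\ZZ(S)$ is infinite it has at most two components, and we determine exactly when it has two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface. Inside $\Aut(S)$ we have the subgroups
\[
\Aut^0(S)\subset \Aut_\ZZ(S)\subset\Aut_\QQ(S).
\]
The first is the identity component. The other two are the kernels of the actions on $H^*(S,\ZZ)$ and on $H^*(S,\QQ)$, and their elements are called \textbf{cohomologically trivial}, respectively \textbf{numerically trivial}. By work of Lieberman \cite{Li78} and Fujiki \cite{Fu78}, $\Aut^0(S)$ has finite index in $\Aut_\QQ(S)$. These groups were studied along the classification of surfaces by Peters \cite{Pe79,Pe80}, and more recently by Catanese and Liu \cite{CL21}.

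Here $S$ will be properly elliptic, that is, minimal of Kodaira dimension $1$, with $\chi(S):=\chi(\sO_S)=0$. This case was treated by Catanese, Frapporti, Glei\ss ner, Liu and Sch\"utt in \cite{CFGLS}, correcting \cite{Pe80}. The sequels \cite{CLS} and \cite{CS26} concern the case $\chi(S)>0$ and non-algebraic surfaces. The starting point is the following classical fact, whose proof we recall in Section \ref{ss:structure}.

\begin{lem}\label{structure}
A properly elliptic surface $S$ with $\chi(S)=0$ is \textbf{isogenous to a higher elliptic product}: $S=(C\times E)/G$, where $C$ is a curve of genus at least $2$, $E$ is an elliptic curve, and the finite group $G$ acts faithfully on each factor and freely on the product.
\end{lem}

We prove the main theorem of \cite{CFGLS} (Theorem 1.2 there) in the following sharper form.

\begin{thm}\label{main}
Let $S$ be a properly elliptic surface with $\chi(S)=0$. Write $S=(C\times E)/G$ as in Lemma \ref{structure}, and let $B:=C/G$.
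\begin{enumerate}
\item[(I)] Suppose that $G$ acts on $E$ by translations (the \textbf{pseudo-elliptic} case). Then $\Aut^0(S)\cong E$, and $\Aut_\ZZ(S)=\Aut^0(S)$ unless all of the following hold:
\begin{enumerate}
\item[(I-a)] $G\cong\ZZ/2m$ with $m\geq 3$ odd;
\item[(I-b)] $B=\PP^1$, and $C\to B$ has four branch points $p_1,\dots,p_4$, with local monodromies $m,m,2,-2$;
\item[(I-c)] $(p_1,p_2,p_3,p_4)=(1,-1,0,\infty)$ in a suitable coordinate.
\end{enumerate}
If they hold, then $|\Aut_\ZZ(S)/\Aut^0(S)|=2$. Such surfaces exist for every odd $m\geq3$.
\item[(II)] Suppose that $G$ does not act on $E$ by translations only. Then $\Aut^0(S)$ is trivial, and:
\begin{enumerate}
\item[(II-a)] the genus $h$ of $B$ is at least $1$;
\item[(II-b)] $\Aut_\ZZ(S)$ is trivial, or isomorphic to $\ZZ/2$ or to $\ZZ/3$;
\item[(II-c)] both $\ZZ/2$ and $\ZZ/3$ occur.
\end{enumerate}
\end{enumerate}
\end{thm}

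The statement differs from that of \cite{CFGLS} in two points. First, the list in (II-b) contains there also $(\ZZ/2)^2$, and it is left undecided whether this group occurs. Second, condition (I-c) is not stated there. It is used implicitly, since the extra automorphism is obtained from an involution of $\PP^1$ which swaps $p_1,p_2$ and fixes $p_3,p_4$. It cannot be omitted: for any other position of the four points we show that $\Aut_\ZZ(S)=\Aut^0(S)$.

The only earlier proof known to us is that of \cite{CFGLS}. In case (II) it embeds $\Aut_\ZZ(S)$ in the centre of $G$, classifies these centres, and puts the monodromy of $C\to B$ in normal form. It then reduces by degeneration to finitely many coverings, which are handled by the Reidemeister--Schreier method and a MAGMA script. We need none of these steps. All our upper bounds come from the two ends of the exact sequence
\[
H_1(E,\ZZ)_G\longrightarrow H_1(S,\ZZ)\longrightarrow \Pi^{\ab}\longrightarrow 0,
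\]
where $\Pi$ is the orbifold fundamental group of $B$ and the subscript $G$ denotes coinvariants.

On the right, an automorphism of the orbifold $B$ acting trivially on $\Pi^{\ab}$ is the identity, with one type of exception (Lemma \ref{base}). This exception accounts for the special surfaces in (I).

On the left, the kernel of the first map is \emph{cyclic}, with an explicit generator (Lemma \ref{key}). In case (II), the cohomologically trivial automorphisms which translate the fibres embed in this kernel, so they form a cyclic group of order at most $3$. If there is any other cohomologically trivial automorphism, then the generator vanishes, and $\Aut_\ZZ(S)$ embeds as a proper subgroup of $\Aut(E,0)$. So it is again cyclic of order at most $3$.

Several ingredients come from earlier work. Lemma \ref{base} refines Principle 3 of \cite{CL21}; compare the list of three possible exceptions in \cite[Section 1]{CF26}. The use of the universal covering, the conjugation formula \eqref{conj}, the exceptional surfaces in (I) and the examples for (II-c) are taken from \cite{CFGLS}. Lemma \ref{key} is an instance of the standard computation of the first homology of a Seifert fibration; for elliptic surfaces see \cite{Ser91} and \cite[p.~200]{FM94}. Our contribution is the observation that this one computation replaces the case analysis and gives the sharp bound.

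\section{Preliminaries}

\subsection{Integral and rational cohomology}

\begin{rmk}\label{duality}
Since $H_1(S,\ZZ)\cong H^3(S,\ZZ)$ by Poincar\'e duality, $\Aut_\ZZ(S)$ acts trivially on $H_1(S,\ZZ)$. If $H_1(S,\ZZ)$ is torsion free, then so is $H^*(S,\ZZ)$, by duality and universal coefficients; in that case $\Aut_\ZZ(S)=\Aut_\QQ(S)$.
\end{rmk}

\subsection{Automorphisms acting trivially on orbifold homology}

Let $\Pi$ be a cocompact Fuchsian group acting on the upper half plane $\HH$. Let $h$ be the genus of $B=\HH/\Pi$, and let $p_1,\dots,p_k$ be the branch points of $\HH\to B$, with multiplicities $m_i\geq2$. Then
\begin{equation}\label{Pi}
\Pi=\Big\langle \alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\ga_1,\dots,\ga_k \ \Big|\ \prod_j[\alpha_j,\beta_j]\,\ga_1\cdots\ga_k=1,\ \ga_i^{m_i}=1\Big\rangle,
\end{equation}
where $\ga_i$ is represented by a small loop around $p_i$, and
\begin{equation}\label{hyp}
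\sum_{i=1}^k\Big(1-\frac1{m_i}\Big)>2-2h .
\end{equation}
Conversely, by the uniformization theorem, any data $(B,p_i,m_i)$ satisfying \eqref{hyp} arise in this way. Setting $B^*:=B\setminus\{p_1,\dots,p_k\}$, we have
\[
\Pi^{\ab}=H_1(B^*,\ZZ)/\langle m_i\ga_i\rangle\cong\ZZ^{2h}\oplus\Big(\bigoplus_i(\ZZ/m_i)\ga_i\Big)\Big/\Big\langle\sum_i\ga_i\Big\rangle .
\]
An \textbf{orbifold automorphism} is an automorphism $\s$ of $B$ which permutes the points $p_i$ and preserves their multiplicities. It acts on $\Pi^{\ab}$, sending $\ga_i$ to $\ga_j$ when $\s(p_i)=p_j$.

\begin{lem}\label{base}
Let $\s\neq\id$ be an orbifold automorphism acting trivially on $\Pi^{\ab}$. Then $h=0$ and $k=4$. After renumbering, $m_1=m_2=2$, the numbers $m_3,m_4$ are odd, and $\s$ swaps $p_1,p_2$ and fixes $p_3,p_4$.
\end{lem}

\begin{proof}
As $\s$ acts trivially on the quotient $H_1(B,\ZZ)$ of $\Pi^{\ab}$, its Lefschetz number is $2-2h$. Hence $h\leq1$, and $\s$ has at most $2-2h$ fixed points. By \eqref{hyp} we have $k>2-2h$, so $\s$ moves a branch point, say $\s(p_1)=p_2$.

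Then $m_1=m_2$, and $\ga_1=\ga_2$ in $\Pi^{\ab}$. The latter means that $\ga_1-\ga_2=n\sum_i\ga_i$ in $\bigoplus_i(\ZZ/m_i)\ga_i$ for some integer $n$, that is,
\[
n\equiv1 \pmod{m_1},\qquad n\equiv-1\pmod{m_1},\qquad m_i\mid n\quad(i\geq3).
\]
So $m_1=m_2=2$, while $n$ and all $m_i$ with $i\geq3$ are odd. The argument shows that every branch point moved by $\s$ has multiplicity $2$. Therefore $\s$ fixes $p_3,\dots,p_k$ and swaps $p_1,p_2$. In particular $k-2\leq2-2h$.

If $h=0$, then $k\leq4$, and \eqref{hyp} excludes $k\leq 3$.

If $h=1$, then $k=2$. Having no fixed point, $\s$ is a translation, and it has order $2$ since it swaps $p_1,p_2$. Identify $B$ with $\RR^2/\ZZ^2$ so that $\s(x,y)=(x+\frac12,y)$ and $p_1=(\frac14,0)$. The circle $\delta=\{x=0\}$ and its image $\s(\delta)$ bound an annulus which contains $p_1$ but not $p_2$. Hence $\s_*\delta-\delta=\pm\ga_1$, which is nonzero in $\Pi^{\ab}\cong\ZZ^2\oplus(\ZZ/2)\ga_1$. This is a contradiction.
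\end{proof}

\begin{rmk}\label{22mm}
Let $h=0$ and let the multiplicities be $2,2,m_3,m_4$, with $m_3,m_4$ odd. The element $\ga_1+\ga_2=-(\ga_3+\ga_4)$ of $\Pi^{\ab}$ is killed both by $2$ and by $m_3m_4$. So $\ga_2=\ga_1$ and $\ga_4=-\ga_3$ in $\Pi^{\ab}$.
\end{rmk}

\section{Quotients of a higher elliptic product and their automorphisms}

\subsection{Proof of Lemma \ref{structure}}\label{ss:structure}
The argument is the classical one; compare \cite[Chapter VI]{Bea96}. We use the following standard facts \cite[III.11 and V.12]{BHPV}. A properly elliptic surface has an elliptic fibration $f\colon S\to B$, and $12\chi(S)$ is the sum of the Euler numbers of the fibres. Each of these is nonnegative, and is zero only if the reduced fibre is smooth. Moreover $K_S$ is numerically equivalent to $2h-2+\chi(S)+\sum_i(1-1/m_i)$ times a fibre, where $h$ is the genus of $B$ and the $m_i$ are the multiplicities of the multiple fibres.

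In our case all reduced fibres are therefore smooth, and $\kappa(S)=1$ gives \eqref{hyp}. Write $B=\HH/\Pi$ accordingly, and let $X$ be the normalization of $S\times_B\HH$. Near a multiple fibre, both $f$ and $\HH\to B$ are given by the $m_i$-th power of a local coordinate. Hence $\Pi$ acts freely on $X$ with quotient $S$, and $X\to\HH$ is a smooth elliptic fibration. Its $j$-invariant descends to a holomorphic function on $B$, so it is constant. A smooth proper family with isomorphic fibres is a holomorphic fibre bundle \cite[I.10.1]{BHPV}. Since $\HH$ is contractible and $H^1(\HH,\sO)=0$, our bundle is trivial: $X\cong\HH\times E$. The group $\Pi$ acts by
\[
\ga(t,z)=(\ga t,\ \e_\ga z+\phi_\ga(t)),\qquad \e_\ga\in\Aut(E,0),\quad \phi_\ga\colon\HH\to E .
\]

An irreducible hyperplane section of $S$ pulls back to a $\Pi$-invariant divisor on $X$, which cuts on each $\{t\}\times E$ a divisor of some degree $d>0$. The sum $s(t)\in E$ of its $d$ points is holomorphic in $t$. Write $s=d\,s'$ with $s'\colon\HH\to E$ holomorphic, and replace $z$ by $z-s'(t)$. Then $s=0$, and the invariance of the divisor gives $d\,\phi_\ga=0$. So each $\phi_\ga$ is a constant $d$-torsion point, and $\Pi$ acts on $E$ through a finite group $G\subset\Aut(E)$. The kernel $\Pi_0$ of $\Pi\to G$ acts freely on $\HH$, because it acts freely on $X$. It remains to take $C:=\HH/\Pi_0$. \qed

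\subsection{The fundamental group}\label{ss:notation}
From now on $S=(C\times E)/G$ is as in Lemma \ref{structure}, with $E=\CC/\Lam$. Let $\Pi$ be the group of all lifts of elements of $G$ to the universal covering $\HH$ of $C$. Then $B=C/G=\HH/\Pi$, and we use the notation of \eqref{Pi}.

Let $T=\Lam_T/\Lam$ be the subgroup of $G$ acting on $E$ by translations. The linear parts of the elements of $G$ form the group $\mu_r=\langle\zeta\rangle$ of $r$-th roots of unity, for some $r\in\{1,2,3,4,6\}$. For a suitable choice of origin, $G=T\rtimes\mu_r$. The pseudo-elliptic case is the case $r=1$.

The group $\Ga=\pi_1(S)$ acts freely on $\HH\times\CC$. It consists of all maps
\[
g(t,z)=(\bar g\,t,\ \e_gz+x_g),\qquad \bar g\in\Pi,\quad\e_g\in\mu_r,\quad x_g\in\Lam_T,
\]
whose two components lift the same element of $G$. In particular every pair $(\e_g,x_g)\in\mu_r\times\Lam_T$ occurs. As $G$ acts faithfully on $C$, we have an exact sequence
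\begin{equation}\label{ext}
1\to\Lam\to\Ga\to\Pi\to1 .
\end{equation}

Fix lifts $a_j,b_j,g_i\in\Ga$ of $\alpha_j,\beta_j,\ga_i$. Since $\ga_i$ has a fixed point in $\HH$, the element $g_i$ has none in $\CC$. So it acts on $\CC$ as a translation, by some $x_i\in\Lam_T$. The class of $x_i$ in $T$ is the \textbf{local monodromy} at $p_i$. Its order is exactly $m_i$, because $\Ker(\Pi\to G)=\pi_1(C)$ is torsion free.

\subsection{Lifting cohomologically trivial automorphisms}
Any $\psi\in\Aut(S)$ lifts to an automorphism $\tilde\psi$ of $\HH\times\CC$ which normalizes $\Ga$. Conjugation by $\tilde\psi$ induces the action of $\psi$ on $\Ga^{\ab}=H_1(S,\ZZ)$.

\begin{lem}\label{lift}
Every $\psi\in\Aut_\ZZ(S)$ induces an orbifold automorphism $\s_\psi$ of $B$, which acts trivially on $\Pi^{\ab}$. If $\s_\psi=\id$, then $\psi$ has a lift of the form
\begin{equation}\label{form}
\tilde\psi(t,z)=(t,\la z+c),\qquad\la\Lam=\Lam,\quad c\in\CC,
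\end{equation}
and this lift is unique up to adding an element of $\Lam$ to $c$.
\end{lem}

\begin{proof}
Let $\tilde\psi=(\psi_1,\psi_2)$ be any lift. By Liouville's theorem, $\psi_1$ depends only on $t$. The closed form $\omega=i\,dz\wedge d\bar z$ is $\Ga$-invariant, so it descends to $S$. For fixed $z$, the map $t\mapsto(t,z)$ descends to a map $\iota\colon C\to S$ with $\iota^*\omega=0$. Since $\psi^*\omega$ is cohomologous to $\omega$,
\[
0=\int_C\iota^*\psi^*\omega=\int_C\Big|\frac{\partial\psi_2}{\partial t}\Big|^2\,i\,dt\wedge d\bar t .
\]
Thus $\psi_2$ depends only on $z$, and $\tilde\psi(t,z)=(\psi_1(t),\la z+c)$ with $\psi_1\in\Aut(\HH)$.

As $\tilde\psi$ normalizes $\Ga$, we have $\la\Lam=\Lam$, and $\psi_1$ normalizes $\Pi$. So $\psi_1$ induces an orbifold automorphism $\s_\psi$. It acts trivially on the quotient $\Pi^{\ab}$ of $\Ga^{\ab}$, by Remark \ref{duality}. If $\s_\psi=\id$, then $\psi_1\in\Pi$, and the last assertion follows from \eqref{ext}.
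\end{proof}

\subsection{The pseudo-elliptic case}

\begin{thm}\label{thmI}
Assume that $r=1$. Then $\Aut^0(S)\cong E$. Its index in $\Aut_\ZZ(S)$ is $2$ if \textup{(I-a)}, \textup{(I-b)} and \textup{(I-c)} hold, and is $1$ otherwise.
\end{thm}

\begin{proof}
The group $E$ acts faithfully on $S$ by translations in the second factor, so $E\subset\Aut^0(S)$. The form $dz$ descends to $S$ and has a nonzero cohomology class, which forces $\la=1$ in \eqref{form}. Hence $E$ is the kernel of the homomorphism $\psi\mapsto\s_\psi$ on $\Aut_\ZZ(S)$. By Lemma \ref{base} there is at most one possibility for $\s_\psi\neq\id$, since an automorphism of $\PP^1$ is determined by its values at four points. So $E$ has index at most $2$ in $\Aut_\ZZ(S)$, and consequently $E=\Aut^0(S)$.

\smallskip
\emph{The conditions are necessary.} Suppose that some $\s_\psi\neq\id$, so that we are in the situation of Lemma \ref{base}. The abelian group $G$ is a quotient of $\Pi^{\ab}$. By Remark \ref{22mm}, it is generated by the local monodromies at $p_1$ and $p_3$, of orders $2$ and $m:=m_3$. Thus there is an isomorphism $G\cong\ZZ/2m$ taking these to $m$ and $2$. By the same remark, the other two local monodromies go to $m$ and $-2$. This gives (I-a) and (I-b). Choose a coordinate with $(p_1,p_3,p_4)=(1,0,\infty)$. Then $\s_\psi$ is multiplication by $p_2$, and $p_2^2=1$. This gives (I-c).

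\smallskip
\emph{The conditions are sufficient.} Assume that they hold. The involution $s\mapsto-s$ of $\PP^1$ preserves the monodromy $H_1(B^*,\ZZ)\to G$, so it lifts to an automorphism $\s_C$ of $C$ commuting with $G$. Let $\psi$ be the automorphism of $S$ induced by $\s_C\times\id_E$. Then $\psi\notin E$, and $\psi$ acts trivially on
\[
H^*(S,\QQ)=H^*(C\times E,\QQ)^G=H^*(\PP^1,\QQ)\otimes H^*(E,\QQ).
\]
By Remark \ref{duality}, it now suffices to show that $\Ga^{\ab}$ is torsion free.

Remark \ref{22mm} gives $|\Pi^{\ab}|\leq2m$, so the surjection $\Pi^{\ab}\to G=\Lam_T/\Lam$ is an isomorphism. Consider the homomorphism $\Ga^{\ab}\to\Lam_T$, $g\mapsto x_g$. An element of its kernel maps to zero in $G=\Pi^{\ab}$, so by \eqref{ext} it is the class of some $v\in\Lam$. Then $v=x_v=0$. Hence $\Ga^{\ab}$ embeds in the lattice $\Lam_T$.
\end{proof}

\section{The case where $G$ contains a nontrivial rotation of $E$}

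In this section $r\geq2$, so $\zeta\neq1$. Recall that $\Aut(E,0)$ is cyclic of order $2$, $4$ or $6$. For $\la\neq 1$ in $\Aut(E,0)$, the group $E^\la:=\Ker(1-\la\colon E\to E)$ has $|1-\la|^2$ elements, and
\begin{equation}\label{fix}
E^\la\cong(\ZZ/2)^2,\quad\ZZ/3,\quad\ZZ/2,\quad0\qquad\text{for $\la$ of order $2,3,4,6$ respectively.}
\end{equation}

\subsection{The cycles of a fibre which are homologous to zero in $S$}
Let
\[
N:=\Lam\cap[\Ga,\Ga]=\Ker\big(\Lam\to H_1(S,\ZZ)\big).
\]
Let $M$ be the least common multiple of $m_1,\dots,m_k$, with $M=1$ if $k=0$. The product of commutators $\prod_j[a_j,b_j]$ acts on $\CC$ as a translation, say by $u$.

\begin{lem}\label{key}
We have $N=(1-\zeta)\Lam+\ZZ\,Mu$. The subgroup
\[
K:=\big((1-\zeta)^{-1}N\big)/\Lam
\]
of $E$ is cyclic of order at most $3$, and is contained in $MT$.
\end{lem}

\begin{proof}
By \eqref{ext}, $\Ga$ is obtained from $\Lam$ by adding the generators $a_j,b_j,g_i$ and two kinds of relations. The first are $gvg^{-1}=\e_gv$, for $v\in\Lam$ and $g$ a new generator. The second are the lifts of the relations in \eqref{Pi}:
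\[
g_i^{m_i}=v_i:=m_ix_i\in\Lam,\qquad\prod_j[a_j,b_j]\,g_1\cdots g_k=w:=u+\sum_ix_i\in\Lam .
\]
The $\e_g$ generate $\mu_r$. Therefore $\Ga^{\ab}$ is the quotient of
\[
\Lam/(1-\zeta)\Lam\ \oplus\ \ZZ^{2h}\ \oplus\ \bigoplus_i\ZZ g_i
\]
by the subgroup of all elements
\[
n\Big(w-\sum_ig_i\Big)+\sum_in_i(m_ig_i-v_i),\qquad n,n_i\in\ZZ .
\]
Such an element lies in the first summand exactly when $n=n_im_i$ for all $i$, and it is then the class of $nw-n\sum_ix_i=nu$. The integers $n$ which occur are the multiples of $M$. This proves the formula for $N$.

It follows that $K$ is generated by the class of $M(1-\zeta)^{-1}u$. Since $N\subset\Lam$, we have $K\subset E^\zeta$. By \eqref{fix}, a cyclic subgroup of $E^\zeta$ has order at most $3$.

Finally, a commutator $[a,b]$ in $\Ga$ translates $\CC$ by $(\e_a-1)x_b-(\e_b-1)x_a$, which lies in $(1-\zeta)\Lam_T$. So $(1-\zeta)^{-1}u\in\Lam_T$, and $K\subset MT$.
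\end{proof}

\subsection{The upper bound}

\begin{thm}\label{thmII}
If $r\geq2$, then $h\geq1$ and $\Aut_\ZZ(S)$ is cyclic of order at most $3$.
\end{thm}

\begin{proof}
If $h$ were $0$, then $G$ would be generated by the local monodromies, which are translations. So $h\geq1$. By Lemmas \ref{base} and \ref{lift}, every $\psi\in\Aut_\ZZ(S)$ has a lift $\tilde\psi(t,z)=(t,\la z+c)$. This identifies $\Aut_\ZZ(S)$ with a group of affine automorphisms $z\mapsto\la z+c$ of $E$.

For $g\in\Ga$, the element $\tilde\psi g\tilde\psi^{-1}g^{-1}$ of $\Ga$ is the identity on $\HH$, and translates $\CC$ by $(\la-1)x_g+(1-\e_g)c$. It lies in $[\Ga,\Ga]$, because $\psi$ acts trivially on $\Ga^{\ab}$. Hence
\begin{equation}\label{conj}
(\la-1)x_g+(1-\e_g)c\in N\qquad\text{for all }g\in\Ga .
\end{equation}
Taking first $(\e_g,x_g)=(\zeta,0)$, and then $\e_g=1$ with $x_g\in\Lam_T$ arbitrary, we get
\begin{equation}\label{two}
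(c\bmod\Lam)\in K,\qquad\qquad(\la-1)\Lam_T\subset N .
\end{equation}

\emph{Case 1: $\la=1$ for every $\psi\in\Aut_\ZZ(S)$.} Then $\Aut_\ZZ(S)\subset K$ by \eqref{two}, and we conclude by Lemma \ref{key}.

\smallskip
\emph{Case 2: $\la\neq1$ for some $\psi\in\Aut_\ZZ(S)$.} A holomorphic $2$-form on $S$ pulls back to $\varphi\,dt\wedge dz$, where $\varphi$ is $\Lam$-periodic in $z$, hence a function of $t$ alone. So $\psi^*$ multiplies every such form by $\la$, and therefore $p_g(S)=0$. As $\chi(S)=0$, we get $q(S)=1$, and so $h=1$. By \eqref{hyp} there is at least one branch point. Its local monodromy is an element of $T$ of order $m_1\geq 2$.

Since $N\subset\Lam$, \eqref{two} gives $T\subset E^\la$. By \eqref{fix}, all nonzero elements of $T$ then have the same order, which must be $m_1$. Thus $MT=0$, and Lemma \ref{key} yields
\[
K=0,\qquad N=(1-\zeta)\Lam .
\]
By the first condition in \eqref{two}, the linear part now embeds $\Aut_\ZZ(S)$ in $\Aut(E,0)$. The image does not contain $\zeta$: otherwise the second condition would read $(\zeta-1)\Lam_T\subset(1-\zeta)\Lam$, contradicting $T\neq0$. A proper subgroup of a cyclic group of order at most $6$ is cyclic of order at most $3$.
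\end{proof}

\subsection{Examples with $\Aut_\ZZ(S)=\ZZ/3$ and $\Aut_\ZZ(S)=\ZZ/2$}\label{ss:examples}
These are the surfaces of \cite[Sections 5.2 and 5.3]{CFGLS}. Let $r=3$, respectively $r=4$, and put $\Lam=\ZZ[\zeta]$ and $\tau=1/(\zeta-1)$. The class of $\tau$ is a nonzero element of $E^\zeta$, so it has order $3$, respectively $2$. The automorphisms $z\mapsto\zeta z$ and $z\mapsto z+\tau$ of $E$ commute; let $G$ be the group they generate.

Take a curve $B$ of genus $2$. Let $C\to B$ be the unramified $G$-covering whose monodromy sends $\alpha_1,\beta_1$ to these two generators, and $\alpha_2,\beta_2$ to the identity. Then $S=(C\times E)/G$ is a free quotient of $C\times E$, so it is properly elliptic with $\chi(S)=0$.

Here $M=1$, and for the obvious lifts $u=(\zeta-1)\tau=1$. By Lemma \ref{key}, $N=(1-\zeta)\Lam+\ZZ=\Lam$. So $H_1(S,\ZZ)=\Pi^{\ab}\cong\ZZ^4$, and $\Aut_\ZZ(S)=\Aut_\QQ(S)$ by Remark \ref{duality}. Translation by $\tau$ in the second factor commutes with $G$ and acts trivially on $H^*(C\times E,\QQ)$. It therefore induces an element of $\Aut_\ZZ(S)$ of order $3$, respectively $2$. By Theorem \ref{thmII}, this element generates $\Aut_\ZZ(S)$.

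\subsection{Proof of Theorem \ref{main}}
Part (I) is Theorem \ref{thmI}, apart from the existence statement. For this, let $m\geq3$ be odd. Riemann's existence theorem gives a $\ZZ/2m$-covering $C\to\PP^1$ as in (I-b) and (I-c), of genus $m-1\geq2$. Let $\ZZ/2m$ act on any elliptic curve through the translation by a point of order $2m$.

Assertions (II-a) and (II-b) are Theorem \ref{thmII}. The connected subgroup $\Aut^0(S)$ of the finite group $\Aut_\ZZ(S)$ is then trivial. Assertion (II-c) was shown in Section \ref{ss:examples}. \qed

\begin{rmk}
Both nontrivial groups occur in Case 2 of Theorem \ref{thmII} as well. Let $r=6$ and $\Lam=\ZZ[\zeta]$, let $\la\in\mu_6$ have order $2$ or $3$, and let $G=E^\la\rtimes\mu_6$. This group is generated by $\zeta$ and any nonzero $\tau\in E^\la$. Sending $\alpha_1\mapsto\zeta$ and $\beta_1\mapsto\tau$ defines a $G$-covering $C$ of an elliptic curve $B$ with one branch point. Its local monodromy is the nonzero translation $(1-\zeta)\tau$, so $G$ acts freely on $C\times E$.

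Since $1-\zeta$ is a unit, $N=\Lam$ and $H_1(S,\ZZ)=\Pi^{\ab}\cong\ZZ^2$. As the Euler number of $S$ is zero, $b_2(S)=2$, and so $H^*(S,\QQ)=H^*(B,\QQ)\otimes H^*(E/G,\QQ)$. Now $\la$ is central in $G$. Hence $\id_C\times\la$ descends to a cohomologically trivial automorphism of $S$, and $\Aut_\ZZ(S)\cong\langle\la\rangle$.

In particular $\Aut_\ZZ(S)$ need not be trivial when $r=6$, contrary to an auxiliary assertion in \cite[Theorem 5.1(2)]{CFGLS}.
\end{rmk}

\begin{thebibliography}{CFGLS}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Bea96]{Bea96} A.~Beauville, \emph{Complex algebraic surfaces}, second edition, Cambridge University Press, 1996.

\bibitem[CF26]{CF26} F.~Catanese, D.~Frapporti, \emph{Cohomologically or numerically trivial automorphisms of surfaces of general type}, arXiv:2601.18389.

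\bibitem[CFGLS]{CFGLS} F.~Catanese, D.~Frapporti, C.~Glei\ss ner, W.~Liu, M.~Sch\"utt, \emph{On the cohomologically trivial automorphisms of elliptic surfaces I: $\chi(S)=0$}, arXiv:2408.16936. Numbered references are to the arXiv version.

\bibitem[CL21]{CL21} F.~Catanese, W.~Liu, \emph{On topologically trivial automorphisms of compact K\"ahler manifolds and algebraic surfaces}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{32} (2021), 181--211.

\bibitem[CLS]{CLS} F.~Catanese, W.~Liu, M.~Sch\"utt, \emph{On the numerically and cohomologically trivial automorphisms of elliptic surfaces II: $\chi(S)>0$}, arXiv:2412.17033.

\bibitem[CS26]{CS26} F.~Catanese, M.~Sch\"utt, \emph{Numerically trivial automorphisms of elliptic surfaces III: the non-algebraic case}, arXiv:2607.19882.

\bibitem[FM94]{FM94} R.~Friedman, J.~W.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

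\bibitem[Fu78]{Fu78} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem[Li78]{Li78} D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, in: Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem[Pe79]{Pe79} C.~Peters, \emph{Holomorphic automorphisms of compact K\"ahler surfaces and their induced actions in cohomology}, Invent. Math. \textbf{52} (1979), 143--148.

\bibitem[Pe80]{Pe80} C.~Peters, \emph{On automorphisms of compact K\"ahler surfaces}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 249--267.

\bibitem[Ser91]{Ser91} F.~Serrano, \emph{The Picard group of a quasi-bundle}, Manuscripta Math. \textbf{73} (1991), 63--82.

\end{thebibliography}

\end{document}
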